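\documentclass[aps,prb,preprint,showpacs]{revtex4-2}
\usepackage{amsmath}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Optimal Limits on the Isotopic Activation of Vibrational Modes
in C$_{60}$ Crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solid C$_{60}$ absorbs weakly at fundamentals that are infrared (IR)
forbidden in the icosahedral molecule. The case against $^{13}$C as the
cause has rested on an enrichment experiment, interpreted with particular
models of one molecule. We derive bounds that hold for all force constants,
effective charges and isotope correlations, to all orders in the mass
difference. The absorption of a mixed crystal at linewidth $\Gamma$, divided
by that of the isotopically pure crystal at an explicit larger width
$\Gamma'$, lies between $\Gamma/\Gamma'$ and $\Gamma'/\Gamma$. Both limits
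are optimal, and static and fluctuating crystal fields are included. We also
find the exact maximum intensity of an isotopically activated line. Natural
$^{13}$C can place at most $1.5\times10^{-3}$ of the mean allowed intensity
of C$_{60}$ within 20\,cm$^{-1}$ of 710\,cm$^{-1}$, where about $10^{-1}$
has been reported.
\end{abstract}
\pacs{78.30.Na, 63.50.-x, 33.20.Ea}
\maketitle

Thick films and single crystals of C$_{60}$ show many weak infrared (IR)
lines besides the four allowed $F_{1u}$ modes~\cite{wang,kamaras,modes}.
Most are combination bands, but some coincide with forbidden fundamentals,
and these were at first attributed to $^{13}$C~\cite{wang,modes}. Martin
{\it et al.}~\cite{martin} tested this idea. They found that enrichment to
8\% $^{13}$C softens and broadens the weak lines without strengthening them.
Their bond-charge calculation predicted a 4.45-fold increase. It also gave
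intensities near $10^{-4}$ of an allowed line, against about $10^{-1}$ for
the observed line at 710\,cm$^{-1}$. They therefore rejected the isotopic
mechanism, and later work has relied on this
verdict~\cite{fabian,brieva}. The main features of the combination bands
were traced to a nonlinear dipole moment, while the activity between 600 and
1000\,cm$^{-1}$ was left unexplained~\cite{fabian}.

Two questions remain. An activated intensity depends on the eigenvectors,
which are not fixed by fitting frequencies. How large could it be with other
force constants? Moreover, the calculation concerned an isolated molecule.
How much can isotopes do in a crystal, where their contribution to a
transition dipole interferes with that of the crystal field? The usual
theories of mass disorder, perturbation expansions~\cite{tamura,widulle} and
the coherent potential approximation~\cite{elliott}, need the force
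constants as input and carry no error bounds. Here we answer both questions
by inequalities that involve only the isotopic composition and the IR
spectrum. All numbers below are evaluations of these formulas with published
data.

We consider a molecule, or a finite crystal of any size, with a real
symmetric force-constant matrix $\Phi\ge0$ and a diagonal mass matrix $M$. A
displacement $x$ produces the dipole $Z^Tx$ along the applied field, where
$Z\ne0$ is the real vector of effective charges. As usual in the
Born--Oppenheimer approximation, $\Phi$ and $Z$ do not depend on the
isotopes. They are otherwise arbitrary, so they may include intermolecular
forces, frozen orientational disorder, defects and surfaces.

Each atom has mass $m_{13}$ with probability $c$, where $0<c<1$, and mass
$m_{12}$ otherwise. Different sites need not be independent. Angular
brackets denote the average over isotope arrangements. The composition will
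enter only through
\begin{equation}
m_*=\frac1{\av{1/m}},\qquad
\gamma=\av m\av{1/m}-1=c(1-c)\frac{(m_{13}-m_{12})^2}{m_{12}m_{13}} .
\label{gamma}
\end{equation}
For natural carbon ($c=0.01108$), $\gamma=7.07\times10^{-5}$. For $c=0.08$,
$\gamma=4.75\times10^{-4}$. We take $m_*$ as the unit of mass, so that
\begin{equation}
\av{1/m}=1,\qquad \av m=1+\gamma,\qquad \av{(m-1)^2/m}=\gamma .
\label{moments}
\end{equation}

For a frequency $\omega>0$ and a width $\Gamma>0$, put
$z=\omega^2+i\Gamma\omega\equiv\lambda+i\eta$. The susceptibility is
\begin{equation}
\chi(z)=\av{Z^T(\Phi-zM)^{-1}Z}
=\Big\langle\sum_l\frac{I_l}{\mu_l-z}\Big\rangle ,
\end{equation}
where $\Phi u_l=\mu_lMu_l$, $u_l^TMu_k=\delta_{lk}$, and $I_l=(Z^Tu_l)^2$ is
the intensity of mode $l$, proportional to its squared plasma frequency. For
a harmonic system this is also the quantum response at any temperature. The
absorption $\im\chi$ is the line spectrum convolved in $\lambda$ with a
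Lorentzian, so $\Gamma$ may be a resolution chosen by smoothing the data. We
compare $\chi$ with the response of a reference sample in which every atom
has mass $m_*$,
\begin{equation}
\chi_*(z)=Z^T(\Phi-z)^{-1}Z=\sum_j\frac{A_j}{\lambda_j-z}.
\end{equation}
Here $Z=\sum_jZ_j$, $\Phi Z_j=\lambda_jZ_j$ and $A_j=|Z_j|^2>0$, with
distinct $\lambda_j$. Rigid motions are taken to carry no dipole, so that
$\lambda_j>0$. The reference spectrum is simply that of pure $^{12}$C, with
all $\lambda_j$ and $A_j$ multiplied by $m_{12}/m_*$.

Our main result is the following. Let $z'=\lambda+i\eta'$, where
$\eta'^2=\eta^2+\gamma|z|^2$. Equivalently, $\eta'=\Gamma'\omega$ with
\begin{equation}
\Gamma'^2=\Gamma^2+\gamma(\omega^2+\Gamma^2).
\label{width}
\end{equation}
Then, for all $\Phi$ and $Z$ and all correlations between isotopes,
\begin{equation}
|\chi(z)-\chi_*(z')|^2\le\frac{(\Gamma'-\Gamma)^2}{\Gamma\Gamma'}\,
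\im\chi(z)\,\im\chi_*(z').
\label{disk}
\end{equation}
Keep only the imaginary part on the left and note that
$(a-b)^2/ab=a/b+b/a-2$. This gives
\begin{equation}
\frac{\Gamma}{\Gamma'}\le\frac{\im\chi(z)}{\im\chi_*(z')}
\le\frac{\Gamma'}{\Gamma}.
\label{ratio}
\end{equation}
At fixed $\Gamma$ the permitted change is of order $\gamma$, although the
isotopic part of a transition dipole is of order $\sqrt\gamma$.
Equation~(\ref{disk}) confines $\chi$ to a disk in the complex plane. In
this it resembles the nested circles of the moment problem~\cite{akhiezer}
and the Bergman--Milton bounds for composites~\cite{bergman}. Here the disk
is fixed by a single value of the response of the pure crystal, however
complicated its spectrum.

We prove Eq.~(\ref{disk}) in a slightly more general form, allowing $\Phi$
an imaginary part $-iB$ with $B$ real, symmetric and nonnegative. This
admits any further damping that is independent of the isotopes. Let
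$x=(\Phi-zM)^{-1}Z$, $\bar x=\av x$ and $f=z\av{(M-1)x}$. Then
$\chi=Z^T\bar x$, and averaging the equation of motion gives
\begin{equation}
(\Phi-z)\bar x=Z+f .
\label{mean}
\end{equation}
Multiply the equation for $x$ by $x^\dagger$ and average. Multiply
Eq.~(\ref{mean}) by $\bar x^\dagger$. The imaginary parts give two
expressions for the absorption,
\begin{align}
\im\chi&=\eta\av{x^\dagger Mx}+\av{x^\dagger Bx},\label{power1}\\
\im\chi&=\eta|\bar x|^2+\bar x^\dagger B\bar x+\im(\bar x^\dagger f).
\label{power2}
\end{align}
Now fix one coordinate $i$, and use the scalar product $\av{m_i\,a^*b}$ for
random variables $a$ and $b$. By Eq.~(\ref{moments}), $1/m_i$ and $1-1/m_i$
are orthogonal, with squared norms 1 and $\gamma$. Their scalar products
with $x_i$ are $\bar x_i$ and $f_i/z$. Bessel's inequality, summed over $i$,
therefore reads
\begin{equation}
\av{x^\dagger Mx}\ge|\bar x|^2+\frac{|f|^2}{\gamma|z|^2}.
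\label{bessel}
\end{equation}
Only the distribution of one mass has been used, which is why correlations
do not matter. Since $\av{x^\dagger Bx}\ge\bar x^\dagger B\bar x\ge0$,
Eqs.~(\ref{power1})--(\ref{bessel}) imply
\begin{equation}
|f|^2\le\frac{\eta'^2-\eta^2}{\eta}\,\im(\bar x^\dagger f),\qquad
\eta|\bar x|^2+\im(\bar x^\dagger f)\le\im\chi .
\label{two}
\end{equation}

To finish, write Eq.~(\ref{mean}) as $(\Phi-z')\bar x=Z+h$, where
$h=f-i(\eta'-\eta)\bar x$. Applying the two inequalities (\ref{two}) in
turn,
\begin{align}
|h|^2&=|f|^2-2(\eta'-\eta)\im(\bar x^\dagger f)+(\eta'-\eta)^2|\bar x|^2
\nonumber\\
&\le\frac{(\eta'-\eta)^2}{\eta}
\left[\im(\bar x^\dagger f)+\eta|\bar x|^2\right]
\le\frac{(\eta'-\eta)^2}{\eta}\,\im\chi(z).
\label{h}
\end{align}
Let $x'=(\Phi-z')^{-1}Z$. Because $\Phi$ is symmetric,
$\chi(z)-\chi_*(z')=x'^Th$. Equation~(\ref{power1}), applied to the
reference sample, gives $\eta'|x'|^2\le\im\chi_*(z')$. The Cauchy--Schwarz
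inequality now yields Eq.~(\ref{disk}).

Neither limit in Eq.~(\ref{ratio}) can be improved, even if the whole
reference spectrum is known. To show this we return to $B=0$, prescribe the
$\lambda_j$ and $A_j$, and take $c$ rational. For each $j$ take a separate
block of $L$ coordinates, exactly $cL$ of which, chosen at random, are
heavy. With $e=L^{-1/2}(1,\dots,1)^T$, give the block the charges
$\sqrt{A_j}\,e$ and the force constants
\begin{equation}
\Phi_j=\lambda_j\,ee^T+b_j(1-ee^T),\qquad b_j=m_{12}m_{13}s_j ,
\end{equation}
where $s_j>0$ is free. The reference spectrum is the prescribed one for all
$s_j$. Equation~(\ref{moments}) implies
$m_{12}+m_{13}=1+\gamma+m_{12}m_{13}$, from which
\begin{equation}
e^T(b_j-zM)^{-1}e=\frac{1-c}{b_j-zm_{12}}+\frac{c}{b_j-zm_{13}}
=\frac1{b_j-z-\Sigma_j},\qquad
\frac{\gamma}{\Sigma_j}=\frac1z-\frac1{s_j}.
\end{equation}
Adding the rank-one term $(\lambda_j-b_j)ee^T$, we find that the block
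contributes $\chi_j=A_j/(\lambda_j-z-\Sigma_j)$. Put
$\delta_j=\lambda_j-\lambda$. Substitution gives
\begin{align}
\chi_j&=A_j\,\frac{\delta_j+i\eta}{\delta_j^2+\eta'^2}
&&\text{for } s_j=\frac{|z|^2}{\lambda_j},\label{low}\\
\chi_j&=A_j\,\frac{\delta_j+i\eta'^2/\eta}{\delta_j^2+\eta'^2}
&&\text{for } s_j=\frac{|z|^2}{\lambda-\eta'^2/\delta_j}.\label{up}
\end{align}
Since $\im\chi_*(z')=\sum_jA_j\eta'/(\delta_j^2+\eta'^2)$, these choices
attain the lower and the upper limit, respectively. The first always has
$s_j>0$. The second does whenever no $\lambda_j$ lies in the narrow interval
$[\lambda,\lambda+\eta'^2/\lambda]$. If the isotopes are independent
instead, the same values are approached as $L\to\infty$, because $\chi_j$
depends only on the heavy fraction of the block.

This determines how strong an activated line can be. Let $I(\lambda)$ be the
average intensity located at $\lambda$. Since
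$I(\lambda)\le\eta\im\chi(z)\le\eta'\im\chi_*(z')$, the limit $\eta\to0$
gives
\begin{equation}
I(\lambda)\le\sum_j\frac{\gamma\lambda^2A_j}
{(\lambda_j-\lambda)^2+\gamma\lambda^2}\le\gamma F(\lambda),\qquad
F(\lambda)=\sum_j\frac{\lambda^2A_j}{(\lambda_j-\lambda)^2}.
\label{line}
\end{equation}
If no $\lambda_j$ lies in $[\lambda,(1+\gamma)\lambda]$, the first bound is
the exact maximum over all harmonic systems with the given reference
spectrum. Indeed, choose $s_j$ as in Eq.~(\ref{up}) with $\eta=0$. At
$z=\lambda$ one has $\Sigma_j=\delta_j$ and
$d\Sigma_j/dz=\delta_j^2/(\gamma\lambda^2)$. Each block then has a line at
$\lambda$ with intensity $A_j/[1+\delta_j^2/(\gamma\lambda^2)]$.

An observed feature is a superposition of many lines from many isotopic
species, so we also need the total average intensity $I(W)$ in a window. Let
$W$ be the range of squared frequencies $\mu$ with $|1/\mu-t_0|\le w$, where
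$w<t_0$. Put $t_j=1/\lambda_j$, and suppose that $D=\min_j|t_j-t_0|$ exceeds
$w$. Then
\begin{equation}
I(W)\le\frac{\gamma F(1/t_0)}{(1-w/D)^2},
\label{window}
\end{equation}
however many modes lie in $W$ and however strongly the isotopes mix them.
The derivation is a mean-square version of the Davis--Kahan
argument~\cite{davis}. Multiplying $\Phi u_l=\mu_lMu_l$ by $Z_j^T$ gives the
exact relation
\begin{equation}
Z_j^Tu_l=\frac{t_j}{1/\mu_l-t_j}\,Z_j^T(M-1)u_l .
\label{exact}
\end{equation}
For $\mu_l$ in $W$, expand the prefactor in a geometric series and sum over
$j$:
\begin{equation}
Z^Tu_l=-\sum_{k=0}^\infty\Big(\frac1{\mu_l}-t_0\Big)^k y_k^T(M-1)u_l,\qquad
y_k=\sum_j\frac{t_jZ_j}{(t_j-t_0)^{k+1}} .
\end{equation}
The $y_k$ do not depend on the isotope arrangement, and the orthogonality of
the $Z_j$ gives $|y_k|^2\le D^{-2k}F(1/t_0)$. The completeness relation
$\sum_lu_lu_l^T=M^{-1}$ and Eq.~(\ref{moments}) give
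\begin{equation}
\Big\langle\sum_l\big[y_k^T(M-1)u_l\big]^2\Big\rangle=\gamma|y_k|^2 .
\end{equation}
The triangle inequality for the norm
$\av{\sum_{\mu_l\in W}(\cdot)^2}^{1/2}$ then shows that
$\sqrt{I(W)}\le\sqrt\gamma\sum_kw^k|y_k|$. Summing the series proves
Eq.~(\ref{window}).

Equations~(\ref{ratio}), (\ref{line}) and (\ref{window}) may be summed over
the three polarizations. For the icosahedral molecule they then hold for
each isotopic species separately. To see this, take any arrangement of $n$
heavy atoms and average over its 120 images under $I_h$. All images have the
same summed spectrum. The 60 sites are equivalent, so each is heavy with
probability $n/60$, and the bounds apply with $c=n/60$.

We now insert the $F_{1u}$ frequencies 527, 576, 1182 and 1427\,cm$^{-1}$
and the measured intensity ratios
$1:0.48:0.45:0.378$~\cite{koller,fabian}. Let $\bar A$ be the mean of the
four intensities. At 710\,cm$^{-1}$ the factors
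$\lambda^2/(\lambda_j-\lambda)^2$ are 4.96, 8.56, 0.32 and 0.11, so that
$F=16.0\bar A$. The more recent ratios of Ref.~\cite{brieva} give
$15.1\bar A$, and no choice of ratios gives more than $35\bar A$. The
largest possible line at natural abundance thus has intensity
$1.1\times10^{-3}\bar A$. Table~\ref{table} lists the bound (\ref{window})
around several fundamentals identified in Ref.~\cite{modes}. All modes
between 690 and 730\,cm$^{-1}$ together receive less than
$1.5\times10^{-3}\bar A$. Since $\gamma<1.62\times10^{-3}$ for every $c$, no
isotopic species of any composition has more than $0.034\bar A$ in the
correspondingly scaled window.

Isotopic activation of the molecule can therefore supply at most 1.5\% of
the intensity $0.1\bar A$ reported at 710\,cm$^{-1}$, whatever the force
constants. The reported figure is only an order of magnitude, but the
exclusion stands for any value above $1.5\times10^{-3}\bar A$.

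The smaller number found in Ref.~\cite{martin} can also be understood
without a model, though only to leading order in the relative mass
difference $\epsilon$. Take independent isotopes and a silent level at
$\lambda$, distinct from all other levels, with degeneracy $d$ and projector
$P$. The modes that arise from it satisfy $\sum_lu_lu_l^T=P+O(\epsilon)$.
For atoms $a$ and $b$ we have
$\av{(m_a-1)(m_b-1)}=\gamma\delta_{ab}+O(\epsilon^3)$.
Equation~(\ref{exact}) then gives
\begin{equation}
I=\gamma\sum_{a=1}^{60}v_a^TP_{aa}v_a+O(\epsilon^3),\qquad
v=\sum_j\frac{\lambda Z_j}{\lambda_j-\lambda},
\label{leading}
\end{equation}
where $P_{aa}$ is the $3\times3$ block of $P$ on atom $a$ and $|v|^2=F$.
Each block is nonnegative and, by the equivalence of the sites, has trace
$d/60$. The leading term is thus at most $(d/60)\gamma F$, which is below
$10^{-4}\bar A$ for a fivefold level at 710\,cm$^{-1}$. It has the familiar
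proportionality to $c(1-c)$~\cite{tamura} and grows by a factor of 6.72 on
enrichment to 8\%. This need not equal the factor 4.45, which is an average
over modes at finite $\epsilon$. Since the levels of C$_{60}$ are closely
spaced, we have not relied on Eq.~(\ref{leading}) for the exclusion.

Equation~(\ref{leading}) also shows that icosahedral symmetry alone cannot
lower our ceiling by much. Choose force constants that put all 162
IR-inactive vibrations at $\lambda$. Then $1-P$ projects on the 12 allowed
modes and the 6 rigid motions, and its diagonal blocks have trace $18/60$.
Hence $P_{aa}\ge0.7$, and the leading term is at least $0.7\gamma F$.

We turn to the crystal, where the reference sample may already have weak
lines of its own. Equation~(\ref{ratio}) applies without change. For natural
carbon at 710\,cm$^{-1}$, the choice $\Gamma=20$\,cm$^{-1}$ gives
$\Gamma'=20.9$\,cm$^{-1}$ and $\Gamma'/\Gamma<1.044$. The smoothed
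absorptions of the natural and the pure crystal therefore agree within
4.4\%, with all interference between isotopes and crystal fields included.
This comparison is sensitive to the weak line. A narrow line of intensity
$0.1\bar A$ contributes $0.1\bar A$ to $\eta\im\chi$, while the wings of the
four allowed lines contribute about $(\Gamma/\omega)^2F=0.013\bar A$.

Two compositions can be compared in the same way. In ordinary units $\chi_*$
depends only on the product $m_*z'$. We therefore scale frequencies by
$m_*^{-1/2}$ and choose the widths so that $\Gamma'/\omega$ is the same for
both samples. On the frequency scale of the natural crystal, widths of
40\,cm$^{-1}$ for 8\% $^{13}$C and 42.5\,cm$^{-1}$ for natural carbon both
give $\Gamma'=42.9$\,cm$^{-1}$ at 710\,cm$^{-1}$. Two applications of
Eq.~(\ref{ratio}) show that the absorptions agree within 9\%. At this
resolution, the softening and broadening without gain of intensity seen in
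Ref.~\cite{martin} must occur in every harmonic crystal.

At room temperature the molecules reorient, and the crystal field
fluctuates. Martin {\it et al.} represented this by a random time-dependent
potential~\cite{martin}, and our result extends to models of that kind. Let
\begin{equation}
M(\ddot x+\Gamma\dot x)+\Phi(\theta)x=Z(\theta)e^{-i\omega t}.
\end{equation}
Here $\theta(t)$ labels the orientations of all the molecules. It is a
stationary Markov process on any finite set, independent of the isotopes,
and it obeys detailed balance with probabilities $\pi_\theta>0$. Its rate
matrix can then be written in a real symmetric form $\Lambda$, whose
eigenvalues $r\ge0$ are the relaxation rates. We claim that
Eqs.~(\ref{disk}) and (\ref{ratio}) hold for the mean periodic response
whenever $\Gamma\le\omega/3$ and all $r\le\omega$. The reference crystal has
the same fluctuations, and its extra width enters, as before, by subtracting
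$i(\eta'-\eta)$ from $\Phi$. At 710\,cm$^{-1}$ the condition on $r$ admits
all correlation times above 8\,fs.

For the proof we use Kubo's stochastic Liouville method~\cite{kubo}. At
fixed $M$, let $X_\theta$ be $\sqrt{\pi_\theta}$ times the mean of $x$
conditioned on the present state $\theta$. In the equation for $X$, each
time derivative becomes $\partial_t+\Lambda$. The periodic solution thus
obeys
\begin{equation}
(\tilde\Phi-\hat zM)X=\tilde Z,\qquad
\hat z=(\omega+i\Lambda)(\omega+i\Lambda+i\Gamma),
\end{equation}
where $\tilde\Phi$ has diagonal blocks $\Phi(\theta)$,
$\tilde Z_\theta=\sqrt{\pi_\theta}Z(\theta)$, and $\chi=\av{\tilde Z^TX}$.
In a real eigenbasis of $\Lambda$, both $M$ and $\hat z$ are diagonal. The
entries $z_r$ of $\hat z$ have imaginary parts
$\eta_r=\omega(\Gamma+2r)\ge\eta$. With $q=r/\omega\le1$ and
$g=\Gamma/\omega\le1/3$,
\begin{equation}
\frac{|z_r|^2}{|z|^2}\le(1+q^2)(1+q^2+2qg)\le1+(3+4g)q
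\le1+\frac{2q}{g}=\frac{\eta_r}{\eta}.
\end{equation}
Put $\bar X=\av X$ and $f=\hat z\av{(M-1)X}$. Repeating
Eqs.~(\ref{power1})--(\ref{bessel}) with the weights $\eta_r$ gives
\begin{equation}
\im(\bar X^\dagger f)\ge\sum_r\frac{\eta_r|f_r|^2}{\gamma|z_r|^2}
\ge\frac{\eta|f|^2}{\gamma|z|^2},\qquad
\im\chi\ge\eta|\bar X|^2+\im(\bar X^\dagger f).
\end{equation}
These are the inequalities (\ref{two}). Equation~(\ref{mean}) holds with
$\Phi$ replaced by $\tilde\Phi-\hat z+z$, which is symmetric and has a
nonpositive imaginary part. The rest of the proof is unchanged.

These results make a prediction that can be tested on either side of the
orientational ordering transition. If the 710\,cm$^{-1}$ feature is a
fundamental, an otherwise identical crystal of pure $^{12}$C$_{60}$ must
retain more than 95\% of the absorption there, when the two spectra are
smoothed to the widths 20 and 20.9\,cm$^{-1}$ given above.

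The bounds do not identify the agent that breaks the symmetry, and
Eq.~(\ref{window}) does not exclude an isotopic origin for features weaker
than the entries of Table~\ref{table}. Combination bands from a nonlinear
dipole moment lie outside our model. So do the changes of $\Phi$ and $Z$
with isotopic mass that arise from zero-point motion and nonadiabatic
effects.

In conclusion, the effect of isotopic disorder on the one-phonon IR spectrum
obeys an optimal bound that depends on the single parameter $\gamma$. For
C$_{60}$, the rejection of isotopic activation at 710\,cm$^{-1}$ now follows
from the natural-abundance spectrum alone, with no force-constant model and
no enriched sample. The same bound limits the isotopic contribution in the
crystal, whether the crystal field is static or fluctuating.

\begin{table}
\caption{Upper bounds $I(W)\le C\gamma\bar A$ from Eq.~(\ref{window}) on the
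total isotopically activated intensity of the C$_{60}$ molecule. Entries are
rounded upward. When the composition changes, the windows and $\bar A$ are
scaled together with the reference spectrum; at 8\% the frequencies fall by
0.3\%.}
\label{table}
\begin{ruledtabular}
\begin{tabular}{ccccc}
Window (cm$^{-1}$) & Line (cm$^{-1}$) & $C$ & $C\gamma$, natural &
$C\gamma$, 8\% \\ \hline
421--441   & $H_g(2)$, 431  & 11.4 & $8.1\times10^{-4}$ & $5.5\times10^{-3}$\\
690--730   & $H_g(3)$, 709  & 20.4 & $1.5\times10^{-3}$ & $9.7\times10^{-3}$\\
755--795   & $H_g(4)$, 775  & 13.0 & $9.2\times10^{-4}$ & $6.2\times10^{-3}$\\
1092--1112 & $H_g(5)$, 1102 & 54.3 & $3.9\times10^{-3}$ & $2.6\times10^{-2}$\\
1566--1586 & $H_g(8)$, 1576 & 31.1 & $2.2\times10^{-3}$ & $1.5\times10^{-2}$\\
650--850   & all modes      & 42.6 & $3.1\times10^{-3}$ & $2.1\times10^{-2}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

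\end{document}
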